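\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Hb}{\overline{\mathcal{H}}}
\newcommand{\Hl}{H_{\lim}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Img}{Im}

\begin{document}
\title{The $N$-integrality of instanton numbers without motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, unconditional proof of Vologodsky's theorems on the $N$-integrality of the canonical coordinate and of the instanton numbers of a semi-stable Calabi-Yau family. Motives, Fontaine-Laffaille modules and the $p$-adic comparison theorem are replaced by one explicit cohomology class, built from rational functions on the curves of the degenerate fiber.
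\end{abstract}

\begin{center}
{\large {\bf Introduction}}
\end{center}

Consider a one-parameter family of Calabi-Yau $n$-folds over $\Z[N^{-1}]$ with a point of maximal degeneracy. Its periods define a canonical coordinate $q$ and, for threefolds, instanton numbers $n_d$. Kontsevich, Schwarz and Vologodsky [KSV] announced that, under the hypotheses of {\bf 1.3} below, only primes dividing $N$ occur in their denominators.

Vologodsky's proof [Vo] constructs a $p$-adic canonical coordinate from Fontaine-Laffaille theory. It then identifies this coordinate with $q$ by means of Faltings' comparison theorem, motivic vanishing cycles and the motivic Albanese functor. It assumes a compatibility with realizations that was unpublished at the time.\footnote{See [Tu] for later work on realizations. We do not use it.} The simplified account [SV] refers to [Vo] for the motivic step. Beukers and Vlasenko [BV] avoid that step for the quintic and some other explicit families by computing a Frobenius constant. For mirror maps of special families see also [LY] and [GHHPS]. Here we prove both theorems of [Vo] in their full generality.

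Our first ingredient imitates the Tate curve. There the uniformizing coordinate is a function defined up to powers of $q$, that is, a section of $\Gm/q^{\Z}$. In dimension $n$ we construct a class
$$\xi\in H^{n-1}(\Gm/Q^{\Z}),$$
where $\Gm$ is understood logarithmically and $Q$ turns out to be a power of $q$. On the degenerate fiber, $\xi$ is given by the functions whose logarithmic derivatives are the residues of the volume form on the one-dimensional strata. The obstructions to deforming $\xi$ lie in a module of rank one, and each is removed by adjusting one coefficient of $Q$. So $Q$ is integral by construction.

The second ingredient is Kummer theory. The class $\xi$ has a Betti, a de Rham, an \'etale and a crystalline Chern class, each given by a one-line formula. The first two show that $Q$ is a power of $q$. The third shows that the root $q$ of $Q$ is still integral. The fourth gives the entry of the Frobenius matrix for which [Vo] needs motives.

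Several ideas are borrowed. Deligne [D2] views $q$ as an extension class, and the idea of linking its realizations through a 1-motive is from [Vo]. The logarithmic exponential sequence is that of [KN], and the obstruction argument is in the style of Artin and Mazur [AM]. Exponentiated periods are related to one-dimensional strata and tropical cycles in [KS, 7.4] and [RS]. The use of Frobenius goes back to Stienstra [Sti], and the closing calculation in {\bf 4.2} is a variant of those in [KSV], [Vo] and [BV].

Section 1 states the results. Section 2 constructs $\xi$ on the degenerate fiber. Section 3 deforms it and proves the integrality of $q$. Section 4 treats the instanton numbers.

\section{Terminology and statements of the results}

{\bf 1.1. The canonical coordinate.} Let $\pi:X\to C$ be a smooth proper family over a smooth complex curve, with connected fibers of dimension $n\ge1$. It is a Calabi-Yau family if $\Omega^n_{X/C}$ is trivial locally on $C$. Let $a\in\overline C-C$ be a boundary point, and let $t$ be a coordinate on a small disk $D$ centered at $a$. Write $H$ for $H^n(X_t,\Z)$ modulo torsion. We view its elements as multivalued flat sections over $D^*$ and, by Poincar\'e duality, as cycles.

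The point $a$ is a maximal degeneracy point if the monodromy $T$ is unipotent and $N_B=\log T$ satisfies $N_B^n\neq0$. In that case $\Img N_B^n$ and $\Img N_B^{n-1}$ have dimensions $1$ and $2$ ([M], Lemma 1). Choose a basis $\delta_1,\delta_2$ of $H\cap\Img N_B^{n-1}$ with $\delta_1\in\Img N_B^n$. The monodromy is {\it small} if this can be done so that $T\delta_2=\delta_2+\delta_1$. Then, for any relative volume form $\omega$,
$$q=\exp\Big(2\pi i\int_{\delta_2}\omega\Big/\int_{\delta_1}\omega\Big)=ct+\cdots,\qquad c\neq0,$$
is a coordinate at $a$, called the canonical coordinate [M].

\medskip
{\bf 1.2. The Yukawa function.} Let $\langle\,,\rangle$ be the de Rham pairing; it is $\pm(2\pi i)^{-n}$ times the intersection pairing. Let $\omega_{\rm norm}$ be the volume form with $\int_{\delta_1}\omega_{\rm norm}=(2\pi i)^n$. Put $\theta=q\frac{d}{dq}$, and let $\nabla$ be the Gauss-Manin derivative along $\theta$. The Yukawa function is
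$$Y(q)=\langle\nabla^n\omega_{\rm norm},\omega_{\rm norm}\rangle .$$
Its overall sign is a matter of convention and will play no role.

\medskip
{\bf 1.3. Main results.} Let $\overline C_S$ be a smooth curve over $S=\Spec\Z[N^{-1}]$, let $a$ be a section, and let $t$ be a local coordinate vanishing along $a$. Let $\pi:X_S\to C_S=\overline C_S-a$ be a smooth proper Calabi-Yau family of relative dimension $n$. The hypotheses of [Vo] are as follows.
\begin{itemize}
\item[i)] Over $\C$, the point $a$ is a maximal degeneracy point.
\item[ii)] $\pi$ extends to a proper morphism $\overline\pi:\overline X_S\to\overline C_S$ that is semi-stable, i.e.\ given \'etale locally by $t=x_0\cdots x_r$ on $\mathbb A^{n+1}_S$.
\item[iii)] Every prime $p\le n+1$ divides $N$.
\item[iv)] The monodromy is small.
\end{itemize}

\begin{theorem}\label{th1}
If $c=q'(0)$ is rational, then $q(t)\in(\Z[N^{-1}]((t)))^*$.
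\end{theorem}

\begin{theorem}\label{th2}
Suppose moreover that $n=3$ and that $H$ has rank $4$. Then
$$Y(q)=n_0+\sum_{d\ge1}n_d\,d^3\frac{q^d}{1-q^d}$$
with all $n_d\in\Z[N^{-1}]$.
\end{theorem}

We assume i)--iv) and $c\in\Q$ from now on.

\section{Hodge Theory}

{\bf 2.1. Logarithmic de Rham cohomology.} Fix a prime $p\nmid N$. Let $R=W(\overline{\mathbb F}_p)$, let $K$ be its fraction field, and fix an embedding $\overline K\subset\C$. Let $A$ be the local ring of $\overline C_R$ at the closed point of the section $a$. Its elements are both power series in $R[[t]]$ and holomorphic germs. Let $\cX$ be the family over $A$, let $Z\subset\cX$ be the divisor $t=0$, and let $Z_0$ be the reduction of $Z$ modulo $p$. Sheaves on schemes are \'etale sheaves.

Write $\Omega^\bullet$ for the complex of relative forms with logarithmic poles along $Z$. The absolute logarithmic forms (over $R$) fit in an exact sequence
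\begin{equation}\label{abs}
0\to\Omega^{\bullet-1}\xrightarrow{\ \dlog t\,\wedge\ }\widetilde\Omega^\bullet\to\Omega^\bullet\to0 .
\end{equation}
Pairing a class in $H^n(\Omega^\bullet)$ with a section of $\Omega^n$ factors through $H^n(\cO)$. There it is the Serre duality pairing, which is defined over $A$. We use two standard results.

\medskip
(A) {\it The limit Hodge structure} [Ste].\footnote{For the last assertion see also [Ha, Appendix A]. These references assume that the components of $Z_\C$ are smooth and projective. For any proper algebraic family the statements are part of the theory of nearby cycles in [Sa].} The bundle $\Hb=R^n\overline\pi_*\Omega^\bullet$ on $D$ is Deligne's canonical extension, with fiber $\Hl=H^n(Z_\C,\Omega^\bullet)$ at $t=0$. The residue $N_{DR}$ of the connection is the connecting map of (\ref{abs}). Sending $h$ to the value at $0$ of $\exp(-\frac{\log t}{2\pi i}N_B)h$ identifies $H\otimes\C$ with $\Hl$ and $N_B$ with $-2\pi iN_{DR}$. The space $\Hl$ is a mixed Hodge structure with types in $[0,n]^2$, in which $F^n=H^0(Z_\C,\Omega^n)$ is a line and $N_B$ has type $(-1,-1)$. Restriction to the smooth locus, $\Hl\to H^n(Z^\circ_\C)$, is a morphism of mixed Hodge structures.

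\medskip
(B) {\it Local freeness} [Il, \S2]. Let $f$ be a proper semi-stable morphism to a smooth curve over $\overline{\mathbb F}_p$ that lifts to a semi-stable morphism modulo $p^2$. Then $R^jf_*\cO$ is locally free for $j<p$.

\medskip
Since $N_B^n\ne0$, the type $(n,n)$ occurs in $\Hl$. Since $F^n$ is a line, it occurs once, and the types $(n,n-1)$ and $(n-1,n)$ do not occur. Hence
\begin{equation}\label{top}
\Hl/W_{2n-2}\simeq\Q(-n)\ \text{ is spanned by }F^n,\qquad N_{DR}^nF^n\neq0 .
\end{equation}

The connection and the subspaces $\Img N_{DR}^j$ are defined over $\Q$. Solving for flat sections in power series therefore shows that $\delta_1$ is a constant multiple of a section defined over $\Q[[t]]$, and that $\dlog q\in\Q[[t]]\dlog t$. Thus
\begin{equation}\label{rat}
q\in\Q[[t]],\qquad Y\in\C\cdot\Q[[q]] .
\end{equation}

\medskip
{\bf 2.2. Strata and residues.} Let $Z^0\to Z$ be the normalization, and let $Z^j$ be its $(j+1)$-fold fiber product over $Z$. A point of $Z^j$ is a point of $Z$ with a sequence $(b_0,\dots,b_j)$ of branches through it, repetitions allowed. Each connected component of $Z^j$ is smooth and proper over $R$. Its fibers are geometrically connected, because $R$ is strictly henselian. The simplicial set $\Delta=\pi_0(Z^\bullet)$ serves as the dual complex.

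Let $\cM$ be the sheaf of germs along $Z$ of invertible functions on $\cX-Z$. Its local sections have the form $v\prod x_i^{a_i}$, with $v$ a unit and $a_i\in\Z$. Let $\cU_k\subset\cM$ consist of the germs in $1+t^k\cO_\cX$. Then $\cU_k/\cU_{k+1}\simeq\cO_Z$, and $M_Z=\cM/\cU_1$ is the group of the logarithmic structure of $Z$. We restrict $M_Z$ to $Z^j$ by restricting the unit $v$ and keeping the exponents.

Each of the sheaves $\Z$, $\Omega^i$, $\widetilde\Omega^i$, $M_Z$ on $Z$ is resolved by the complex of its restrictions to $Z^0,Z^1,\dots$, with the \v Cech differential $\partial$. Indeed, locally this is the Mayer-Vietoris resolution for a union of coordinate hyperplanes, which is exact by induction on their number. So cocycles on $Z^\bullet$ define cohomology classes on $Z$.

The ring $A[t^{-1}]$ is factorial, so there is a nowhere vanishing relative $n$-form $\omega$ on $\cX-Z$. Multiply it by the power of $t$ that makes it a section of $\Omega^n$ on $\cX$ with $\omega|_Z\ne0$. Then $\omega$ spans $F^n\Hl$.

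On a branch $b=\{x_b=0\}$, contraction with $x_b\,\partial/\partial x_b$ is an operator $\iota_b$ on $\widetilde\Omega^\bullet|_b$. It is independent of coordinates, anticommutes with $d$, and sends $\dlog t$ to $1$. The differences $\iota_b-\iota_{b'}$ therefore act on relative forms. Define a cochain $\omega_j$ on $Z^j$ by
$$\omega_j(b_0,\dots,b_j)=(\iota_{b_0}-\iota_{b_1})\cdots(\iota_{b_{j-1}}-\iota_{b_j})\,\omega .$$
It vanishes if two of the branches coincide. Otherwise it is, up to sign, the Poincar\'e residue of $\omega|_{b_0}$ along $b_1,\dots,b_j$.

\begin{lemma}\label{mon}
The cochain $\omega_j$ is killed by $d$ and $\partial$, and it represents $\pm N_{DR}^j\omega$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Lift $\omega_j(b_0,\dots,b_j)$ to the unique absolute form killed by $\iota_{b_0}$. This lift is closed. In its coboundary at $(b_0,\dots,b_{j+1})$, the first term is the lift killed by $\iota_{b_1}$, and all other terms are lifts killed by $\iota_{b_0}$. As $\partial\omega_j=0$, the coboundary equals
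$$\dlog t\wedge(\iota_{b_0}-\iota_{b_1})\,\omega_j(b_1,\dots,b_{j+1})=\dlog t\wedge\omega_{j+1}.$$
This computes the connecting map of (\ref{abs}).
\end{proof}

By (\ref{top}) and Lemma \ref{mon}, $\omega_n\neq0$. So there is a point $x\in Z(R)$, lying on $n+1$ branches, at which $\omega$ has nonzero residue. Let $\epsilon$ be the integral $n$-cochain on $\Delta$ that is $\pm1$ on the orderings of these branches, according to parity, and is zero elsewhere. It is a cocycle, since $\partial\epsilon$ is alternating in $n+2$ branches. We use the same letter for its image in any cohomology group.

\begin{lemma}\label{eps}
\begin{itemize}
\item[a)] $\langle\epsilon,\omega|_Z\rangle\in R^*$.
\item[b)] $H^n(Z,\cO_Z)=R\epsilon$.
\item[c)] $H^n(\Delta,\Q)=\Q\epsilon$, and $\epsilon=\ell\delta_1$ in $H$ for an integer $\ell\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The class $\epsilon\cup\omega\in H^n(Z,\Omega^n)$ is supported at $x$. It is obtained from the value of $\omega$ at $x$ by the boundary maps along a flag of strata. Traces are compatible with Poincar\'e residues, so its trace is $\pm\mathrm{Res}_x\omega$. The divisor of $\omega$ is supported on $Z$. Hence near $x$ we have
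$$\omega=v\,x_0^{a_0}\cdots x_n^{a_n}\dlog x_1\wedge\dots\wedge\dlog x_n,$$
with $v$ a unit and $a_i\ge0$. A nonzero residue forces all $a_i=0$, and then the residue is a unit.

b) In characteristic $p$ the general fiber is Calabi-Yau, so it has $h^n(\cO)=1$. By (B) and iii), the same holds for $Z_0$. Top cohomology commutes with base change, so $H^n(Z,\cO_Z)$ is a cyclic $R$-module. By a), $\epsilon$ generates it.

c) By [D1, III, 8.1--8.2], $H^n(\Delta,\Q)=W_0H^n(Z_\C,\Q)$. This subspace has type $(0,0)$, so its complexification injects into $\mathrm{Gr}_F^0H^n(Z_\C)=H^n(Z_\C,\cO)=\C\epsilon$. This proves the first claim. The cochain $\omega_n$ is locally constant, so $N_{DR}^n\omega$ is a nonzero multiple of $\epsilon$. Thus $\epsilon$ is an integral class spanning $\Img N_B^n$.
\end{proof}

Changing the sign of $\epsilon$ if necessary, we assume that $\ell>0$.

\medskip
{\bf 2.3. A multiplicative class.} The relative logarithmic derivative kills $R^*t^\Z$. So, for $Q\in R^*t^\Z$, it defines a map
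$$\dlog:H^{n-1}(Z,M_Z/Q^\Z)\to H^n(Z,\Omega^\bullet).$$

\begin{proposition}\label{xi}
There exist $Q_1=c_1t^\nu$, with $c_1\in R^*$ and $\nu>0$, and a class $\xi_1\in H^{n-1}(Z,M_Z/Q_1^\Z)$ whose boundary in $H^n(Z,\Z)$ is $\epsilon$ and such that $\dlog\xi_1\in\Img N_{DR}^{n-1}$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a component of $Z^{n-1}$ on which the $n$ branches are distinct. It is a smooth proper curve over $R$. Removing the sections through which a further branch passes leaves a curve $\Gamma^\circ$, and $\omega_{n-1}|_\Gamma$ is a $1$-form with at most simple poles at the removed points. Restriction followed by the Poincar\'e residue is a morphism of mixed Hodge structures
$$\Hl\to H^n(Z_\C^\circ)\to H^1(\Gamma^\circ_\C)(1-n),$$
and it sends $\omega$ to $\pm\omega_{n-1}|_\Gamma$. The target has weights $\geq2n-1$, so this morphism factors through $\Hl/W_{2n-2}$. By (\ref{top}), $\omega$ is a multiple of a rational class in this quotient. Hence there is a single $\lambda\in\C^*$ such that, for all $\Gamma$, the periods of $\lambda\omega_{n-1}$ on $\Gamma_\C^\circ$ lie in $2\pi i\Z$.

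Integrating and exponentiating, we obtain rational functions $z_\Gamma$ with
$$\dlog z_\Gamma=\lambda\,\omega_{n-1}|_\Gamma .$$
The divisor of $z_\Gamma$ is supported on the removed sections. So a constant multiple of $z_\Gamma$ is defined over $K$, and after multiplication by a power of $p$ it is a unit on $\Gamma^\circ$. Near a removed section it is a unit times a power of the equation of the extra branch. It is therefore a section of $M_Z$ on $\Gamma$. These sections, together with $1$ on the other components of $Z^{n-1}$, form a cochain $z$ with $\dlog z=\lambda\omega_{n-1}$.

By Lemma \ref{mon}, $\dlog\partial z=0$. If $v\prod x_i^{a_i}$ has zero relative logarithmic derivative, taking residues shows that all the $a_i$ are equal. So on each component of $Z^n$ the section $\partial z$ is a power of $t$ times a global unit, and such a unit is constant. In other words, $\partial z$ is a cocycle on $\Delta$ with values in $G=R^*t^\Z$.

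By Lemma \ref{eps} c) and the universal coefficient theorem, every class in $H^n(\Delta,G)$ has a positive multiple of the form $\epsilon\otimes Q_1$ with $Q_1\in G$. Replace $z$ by a positive power, and multiply it by a $G$-valued cochain on $\Delta$. This only rescales $\lambda$, and it achieves
$$\partial z=Q_1^{\,\epsilon},\qquad Q_1=c_1t^\nu .$$
The absolute logarithmic derivative of this equation gives $N_{DR}[\dlog z]=\pm\nu\epsilon$. The left side is $\pm\lambda N_{DR}^n\omega\ne0$, so $\nu\neq0$. Inverting $z$ and $Q_1$ if necessary, we get $\nu>0$. Let $\xi_1$ be the class of $z$. Then $\dlog\xi_1=\pm\lambda N_{DR}^{n-1}\omega$ by Lemma \ref{mon}.
\end{proof}

\section{Integrality of the canonical coordinate}

{\bf 3.1. Deforming the class.} Given a polynomial $Q_k\in Q_1(1+tR[t])$, put $\cP_k=Q_k^\Z\,\cU_k\subset\cM$. Thus $\cP_k\simeq\Z\times\cU_k$ and $\cM/\cP_1=M_Z/Q_1^\Z$.

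\begin{lemma}\label{lift}
There are polynomials $Q_k$ and classes $\xi_k\in H^{n-1}(Z,\cM/\cP_k)$, for all $k\geq1$, such that $\cP_{k+1}\subset\cP_k$ and $\xi_{k+1}$ lifts $\xi_k$.
\end{lemma}

\begin{proof}
Given $Q_k$ and $\xi_k$, identify $\Z\oplus\cO_Z$ with $\cP_k/\cU_{k+1}$ by $(j,w)\mapsto Q_k^j(1+t^kw)$. By Lemma \ref{eps} b), the boundary of $\xi_k$ in $H^n(Z,\Z\oplus\cO_Z)$ is $(\epsilon,r\epsilon)$ for some $r\in R$. Put $Q_{k+1}=Q_k(1+rt^k)$. Then $(j,w)\mapsto w-rj$ identifies $\cP_k/\cP_{k+1}$ with $\cO_Z$. The obstruction to lifting $\xi_k$ is therefore $r\epsilon-r\epsilon=0$.
\end{proof}

We regard $\xi_k$ as a class in $H^n(Z,\cK_k)$, where $\cK_k$ is the complex $[\cP_k\to\cM]$ in degrees $0$ and $1$. The projection $\cK_k\to\Z$, $Q_k^ju\mapsto j$, sends $\xi_k$ to $\epsilon$. We specify a map out of $\cK_k$ by its values on $Q_k^ju\in\cP_k$ and on $f\in\cM$.

\medskip
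{\bf 3.2. Periods.} Pass to the complex topology. As $\overline\pi$ is proper, a cohomology class of germs along $Z_\C$ is defined over a small disk $D$. For $u\in\cU_1$, let $\log u$ be the branch that vanishes on $Z$. The map
\begin{equation}\label{dr}
\cK_k\to\Omega^\bullet,\qquad Q_k^ju\mapsto\log u,\quad f\mapsto\dlog f
\end{equation}
sends $\xi_k$ to a section $e_k$ of $\Hb$ near $0$. It satisfies
\begin{equation}\label{ek}
e_k(0)=\dlog\xi_1,\qquad\langle e_k,\omega\rangle=O(t^k).
\end{equation}
The first equality is clear on restricting (\ref{dr}) to $Z$. The second holds because the image of $e_k$ in $R^n\overline\pi_*\cO$ comes from $t^k\cO$.

Now pull the family back to the universal cover of $D^*$. Fix a branch of $\log Q_1$, and put $\log Q_k=\log Q_1+\log(Q_k/Q_1)$. The map
\begin{equation}\label{betti}
\cK_k\to[\cO\xrightarrow{\exp}\cO^*]\simeq2\pi i\Z,\qquad Q_k^ju\mapsto j\log Q_k+\log u,\quad f\mapsto f
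\end{equation}
sends $\xi_k$ to a class $2\pi i\delta$ with $\delta\in H^n(X_t,\Z)$. This class does not depend on $k$, since (\ref{betti}) factors through $\cK_1$. Compose (\ref{betti}) with $(\mathrm{id},\dlog):[\cO\to\cO^*]\to\Omega^\bullet$ and subtract (\ref{dr}). What remains is the map $Q_k^ju\mapsto j\log Q_k$. Therefore
\begin{equation}\label{period}
2\pi i\,\delta=e_k+\epsilon\log Q_k .
\end{equation}

\begin{proposition}\label{per}
After raising all $Q_k$ and $\xi_k$ to a fixed positive power and choosing the branch of $\log Q_1$ suitably, the following hold, with $m=\ell\nu$.
\begin{itemize}
\item[a)] $\delta$ is divisible by $m$ in $H^n(X_t,\Z)$, and $\delta=m\delta_2$ in $H$.
\item[b)] $\log Q_k=\nu\log q+O(t^k)$. In particular $c^\nu=c_1$, so $c$ is a $p$-adic unit.
\end{itemize}
\end{proposition}

\begin{proof}
Since $e_1$ and $\epsilon$ are single-valued, (\ref{period}) gives $T\delta=\delta+\nu\epsilon$ in $H$. By (A), (\ref{ek}) and (\ref{period}), the class $2\pi i\delta$ corresponds to $\dlog\xi_1+\epsilon\log c_1\in\Hl$, which lies in $\Img N_{DR}^{n-1}$. So $\delta$ is an integral combination of $\delta_1$ and $\delta_2$. As the monodromy is small, $\delta=j\delta_1+\ell\nu\delta_2$ in $H$ for some $j\in\Z$.

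Raising to the power $b$ leaves $\epsilon$ unchanged and multiplies $\nu$ and $\delta$ by $b$. Take for $b$ the product of $\ell$ and the order of the torsion subgroup of $H^n(X_t,\Z)$. In the new notation, $\delta=j'\epsilon+m\delta_2$ then holds in $H^n(X_t,\Z)$, for an integer $j'$ and any lift of $\delta_2$. Adding $2\pi i$ to $\log Q_1$ adds $\epsilon$ to $\delta$, so we can make $j'=0$. This proves a).

Pairing (\ref{period}) with $\omega$ and using (\ref{ek}) gives
$$2\pi i\,\ell\nu\langle\delta_2,\omega\rangle=\ell\langle\delta_1,\omega\rangle\log Q_k+O(t^k).$$
The function $\ell\langle\delta_1,\omega\rangle=\langle\epsilon,\omega\rangle$ does not vanish at $0$, by Lemma \ref{eps} a). Dividing by it gives b).
\end{proof}

We keep this normalization for the rest of the paper.

\medskip
{\bf 3.3. Proof of Theorem \ref{th1}.} Write $q=ct(1+\alpha_1t+\alpha_2t^2+\cdots)$. The $\alpha_r$ are rational by (\ref{rat}), and $c$ is a $p$-adic unit. As $p\nmid N$ is arbitrary, it remains to show that each $\alpha_r$ is $p$-integral. We do this by extracting the $\nu$-th root of $Q_k$ on a disk of radius close to $1$.

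Fix $r$. Choose a finite extension of $K$ that contains $\mu_m$ and has ramification index greater than $r$. Let $R'$ be its ring of integers and $\varpi$ a uniformizer. Choose $k>r$ such that $m^2$ divides $\varpi^k$. Let $\cX'$ be the base change of $\cX$ to $A'=R'[[s]]$ along $t=\varpi s$, and let $i:Z'\to\cX'$ be the divisor $s=0$.

The equation $w^m=Q_k$ defines an \'etale cover of $\Spec A'[1/ps]$. The formula $w=\exp(\frac1m\log Q_k)$ gives a geometric point $\eta$ of this cover, with values in the complex Puiseux series in $s$. Let $B$ be the connected component containing $\eta$. It is a Galois cover whose group $G$ is a subgroup of $\mu_m$. Let $\rho:X_B\to\cX'$ be the natural map from the smooth proper family over $B$.

Let $O$ be the strict henselization of $\cX'$ at a point of $Z'$. We have $(1+mv)^m=1+m^2(v+v^2g(v))$ with $g\in\Z[v]$. So, by Hensel's lemma, the $m$-th power map is an isomorphism $1+msO\to1+m^2sO$. By the choice of $k$, every section $u$ of $\cU_k$ thus acquires a canonical root $u^{1/m}$, multiplicative in $u$. We obtain a map of complexes on $Z'$,
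\begin{equation}\label{kummer}
\cK_k|_{Z'}\to i^{-1}\rho_*[\Gm\xrightarrow{m}\Gm],\qquad Q_k^ju\mapsto w^ju^{1/m},\quad f\mapsto f .
\end{equation}
By the Kummer sequence, it sends $\xi_k$ to a class
$$\overline\delta\in H^n(Z',i^{-1}R\rho_*\mu_m)=H^n(X_B,\mu_m).$$
The equality is proper base change: $\cX'$ and $Z'$ are proper over henselian local rings and have the same closed fiber.

At $\eta$, the map (\ref{kummer}) is the composite of (\ref{betti}) with
$$(\exp(\cdot/m),\mathrm{id}):[\cO\xrightarrow{\exp}\cO^*]\to[\cO^*\xrightarrow{m}\cO^*].$$
So the comparison of \'etale and complex nearby cycles [D3] identifies the restriction of $\overline\delta$ to $X_\eta$ with $\delta$ modulo $m$. This is zero by Proposition \ref{per} a). Since $R^n\pi_*\mu_m$ is locally constant and $B$ is connected, $\overline\delta$ vanishes on every geometric fiber.

An element $\zeta\in G$ replaces $w$ by $\zeta w$. By (\ref{kummer}), it sends $\overline\delta$ to $\overline\delta+\epsilon\otimes\zeta$. Hence $\epsilon\otimes\zeta$ vanishes in $H^n(X_t,\mu_m)$. The group $H^n(X_t,\Z)\otimes\mu_m$ injects into $H^n(X_t,\mu_m)$, so $\epsilon\otimes\zeta$ also vanishes in $H\otimes\mu_m$. But $\epsilon=\ell\delta_1$ with $\delta_1$ primitive. Therefore $\zeta^\ell=1$.

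It follows that $w^\ell\in A'[1/ps]$. The $\nu$-th power of $w^\ell/(c\varpi s)$ is $Q_k/Q_1\in1+sA'$. As $A'$ is normal, $w^\ell/(c\varpi s)$ lies in $A'$. Dividing by its constant term, we get a $\nu$-th root of $Q_k/Q_1$ in $1+sA'$. By Proposition \ref{per} b), this root is congruent to $1+\sum_j\alpha_j\varpi^js^j$ modulo $s^k$. Thus $\alpha_r\varpi^r\in R'$, and so $\mathrm{ord}_p\,\alpha_r>-1$. As $\alpha_r$ is rational, it is $p$-integral. \qed

\section{Frobenius and instanton numbers}

{\bf 4.1. The crystalline Chern class.} Let $n=3$, so that $p\ge5$. By Theorem \ref{th1}, $R[[t]]=R[[q]]$. Let $\sigma$ be the endomorphism of this ring that extends the Frobenius of $R$ and sends $q$ to $q^p$. Put $E=H^3(\cX,\Omega^\bullet)\otimes_AR[[q]]$.

Logarithmic crystalline cohomology ([HK, \S2], [Fa]) provides compatible $\sigma$-linear endomorphisms $\phi$ of $E$ and of $H^3(Z,\Omega^\bullet)$, with
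\begin{equation}\label{frob}
\nabla\phi=p\,\phi\nabla,\qquad\phi(\omega)\in p^3E .
\end{equation}
We recall the construction for $Z$; it is the same for $\cX$. One works modulo each power of $p$ and passes to the limit. Choose an \'etale cover with a logarithmic lift of Frobenius compatible with $\sigma$. Embed its \v Cech nerve in the self-products of the cover over the base, and let $\cD$ be the logarithmic divided power envelope. Restriction from $\cD$ to $Z$ is a quasi-isomorphism of de Rham complexes, and the Frobenius lift $\Phi$ of $\cD$ induces $\phi$. Let $J$ be the ideal of the reduction modulo $p$ in $\cD$. The divisibility in (\ref{frob}) is Mazur's estimate: $\omega$ is represented by a cocycle with components in $J^{[3-j]}\Omega^j_\cD$, and $\Phi$ sends these into $p^3\Omega_\cD^j$.

\begin{lemma}\label{chern}
In $H^3(Z,\Omega^\bullet)$ we have $\phi(\epsilon)=\epsilon$ and $\phi(\dlog\xi_1)=p\dlog\xi_1$.
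\end{lemma}

\begin{proof}
The class $\epsilon$ comes from the constant sheaf $\Z$, so it is fixed. For $\xi_1$ we argue as one does for the Chern class of a line bundle [BO].

Let $M_\cD$ and $M_{Z_0}$ be the groups of the logarithmic structures, so that $M_\cD/(1+J)=M_{Z_0}$. The complex $[Q_1^\Z(1+J)\to M_\cD]$ is quasi-isomorphic to $(M_{Z_0}/Q_1^\Z)[-1]$. By Proposition \ref{per} b), $Q_1$ is the restriction of $q^\nu$ to the logarithmic point $t=0$. Hence $\sigma(Q_1)=Q_1^p$, and $\Phi$ acts on this complex. On $M_{Z_0}/Q_1^\Z$ it acts as the absolute Frobenius, which is multiplication by $p$.

Since $J$ has divided powers, formula (\ref{dr}) defines a $\Phi$-equivariant map from the complex to $\Omega_\cD^\bullet$. Restricting from $\cD$ to $Z$ shows that this map sends $\xi_1|_{Z_0}$ to $\dlog\xi_1$. The lemma follows.
\end{proof}

{\bf 4.2. Proof of Theorem \ref{th2}.} We begin with the constant term. The intersection form on $H$ is unimodular, so there is $\gamma\in H$ with $\delta_1\cdot\gamma=1$. Then $\omega_{\rm norm}(0)\equiv\pm(2\pi i)^3\gamma$ modulo $\delta_1^\perp=\ker N_B^3$. Hence
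$$n_0=Y(0)=\pm\big((T-1)^3\gamma\big)\cdot\gamma$$
is a nonzero integer. By (\ref{rat}) it follows that $Y\in\Q[[q]]$. Thus the $n_d$ are rational and $\sigma(Y)=Y(q^p)$.

We now work in $E_K=E\otimes_{R[[q]]}K[[q]]$, which is free of rank $4$. Because $N_{DR}$ is nilpotent, a section $h$ of $E_K$ is determined by $h(0)$ and $\nabla h$. Constants are closed forms on every infinitesimal neighborhood of $Z$, so $\epsilon$ defines a horizontal element of $E$. It agrees with the flat section $\epsilon$ used above, since both have the same value at $0$.

By Lemma \ref{eps} a), we may rescale $\omega$ by a unit of $R[[q]]$ so that $\langle\epsilon,\omega\rangle=1$. Then $\omega_{\rm norm}=\pm\ell\omega$, and $Y=\ell^2y$ with $y=\langle\nabla^3\omega,\omega\rangle$.

Put $e=\epsilon\log q-2\pi i\,\ell\delta_2$. By (\ref{period}) and Proposition \ref{per}, $e_k=-\nu e+O(t^k)$. So $e$ is a section of $\Hb$ with
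$$e(0)=-\nu^{-1}\dlog\xi_1,\qquad\nabla e=\epsilon .$$
These equations show that $e\in E_K$. The sections $\phi(\epsilon)-\epsilon$ and $\phi(e)-pe$ vanish at $0$ by Lemma \ref{chern}. By (\ref{frob}) the first is horizontal, hence zero, and then so is the second. Thus
$$\phi(e)=pe .$$

We have $\langle e,\omega\rangle=0$ by the definition of $q$. We have $\langle e,\epsilon\rangle=0$ because $N_B$ is skew-adjoint and $N_B^4=0$. Differentiating $\langle\epsilon,\omega\rangle=1$ and $\langle e,\omega\rangle=0$ twice gives
$$\langle\epsilon,\nabla\omega\rangle=0,\qquad\langle e,\nabla\omega\rangle=-1,\qquad\langle\epsilon,\nabla^2\omega\rangle=\langle e,\nabla^2\omega\rangle=0 .$$
So $\omega,\nabla\omega,e,\epsilon$ is a basis of $E_K$, and $\nabla^2\omega$ lies in the span of $e$ and $\epsilon$. Griffiths transversality gives $\langle\nabla\omega,\omega\rangle=\langle\nabla^2\omega,\omega\rangle=0$. Hence $\nabla^2\omega$ is a multiple of $e$. Differentiating once more and pairing with $\omega$ identifies the multiple:
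$$\nabla^2\omega=ye .$$

By (\ref{frob}), $\phi(\omega)=p^3h$ with $h\in E$. Write
$$h=h_0\omega+h_1\nabla\omega+h_2e+h_3\epsilon,\qquad h_j\in K[[q]].$$
The last coefficient is integral: $h_3=\langle h,\omega\rangle\in R[[q]]$. Moreover,
$$\nabla^2h=p^{-1}\phi(\nabla^2\omega)=y(q^p)\,e .$$
The coefficients of $\omega$ and $\nabla\omega$ in this equation give $\theta^2h_0=0$ and $2\theta h_0+\theta^2h_1=0$. So $h_0$ and $h_1$ are constants. The coefficients of $e$ and $\epsilon$ then give
$$h_0y+h_1\theta y+\theta^2h_2=y(q^p),\qquad h_1y+2\theta h_2+\theta^2h_3=0 .$$
Setting $q=0$ and using $y(0)\neq0$, we find $h_0=1$ and $h_1=0$. Eliminating $h_2$ yields
$$Y(q)-Y(q^p)=\tfrac12\ell^2\,\theta^3h_3\in\theta^3R[[q]] .$$

Write $Y=\sum_jY_jq^j$, and set $Y_{j/p}=0$ if $p\nmid j$. The last formula says that $Y_j-Y_{j/p}\in j^3R$ for all $j\ge1$. Since $Y_j=\sum_{d\mid j}d^3n_d$, M\"obius inversion gives, as in [KSV],
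$$d^3n_d=\sum_{j\mid d,\ p\nmid j}\mu(j)\,\big(Y_{d/j}-Y_{d/jp}\big)\in d^3R .$$
So the rational number $n_d$ is $p$-integral for every $p\nmid N$. \qed

\begin{center}
{\bf REFERENCES}
\end{center}

[AM] M. Artin, B. Mazur, {\it Formal groups arising from algebraic varieties}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

[BO] P. Berthelot, A. Ogus, {\it F-isocrystals and de Rham cohomology I}, Invent. Math. 72 (1983).

[BV] F. Beukers, M. Vlasenko, {\it On $p$-integrality of instanton numbers}, arXiv:2109.10427.

[D1] P. Deligne, {\it Th\'eorie de Hodge II, III}, Publ. Math. IHES 40 (1971), 44 (1974).

[D2] P. Deligne, {\it Local behavior of Hodge structures at infinity}, Mirror Symmetry II, AMS/IP Stud. Adv. Math. 1 (1997).

[D3] P. Deligne, {\it Comparaison avec la th\'eorie transcendante}, SGA 7 II, Expos\'e XIV, LNM 340 (1973).

[Fa] G. Faltings, {\it Crystalline cohomology and $p$-adic Galois representations}, Algebraic Analysis, Geometry and Number Theory (1989).

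[GHHPS] S. Ganatra, A. Hanlon, J. Hicks, D. Pomerleano, N. Sheridan, {\it Integrality of mirror maps and arithmetic homological mirror symmetry for Greene--Plesser mirrors}, arXiv:2312.01949.

[Ha] A. Harder, {\it Mixed Hodge structures in log symplectic geometry}, arXiv:2005.11367.

[HK] O. Hyodo, K. Kato, {\it Semi-stable reduction and crystalline cohomology with logarithmic poles}, Ast\'erisque 223 (1994).

[Il] L. Illusie, {\it R\'eduction semi-stable et d\'ecomposition de complexes de de Rham \`a coefficients}, Duke Math. J. 60 (1990).

[KN] K. Kato, C. Nakayama, {\it Log Betti cohomology, log \'etale cohomology, and log de Rham cohomology of log schemes over $\C$}, Kodai Math. J. 22 (1999).

[KS] M. Kontsevich, Y. Soibelman, {\it Affine structures and non-archimedean analytic spaces}, arXiv:math/0406564.

[KSV] M. Kontsevich, A. Schwarz, V. Vologodsky, {\it Integrality of instanton numbers and $p$-adic B-model}, Phys. Lett. B 637 (2006).

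[LY] B. Lian, S.-T. Yau, {\it Mirror maps, modular relations and hypergeometric series I}, arXiv:hep-th/9507151.

[M] D. Morrison, {\it Mirror symmetry and rational curves on quintic threefolds: a guide for mathematicians}, J. Amer. Math. Soc. 6 (1993).

[RS] H. Ruddat, B. Siebert, {\it Period integrals from wall structures via tropical cycles, canonical coordinates in mirror symmetry and analyticity of toric degenerations}, arXiv:1907.03794.

[Sa] M. Saito, {\it Mixed Hodge modules}, Publ. RIMS 26 (1990).

[Ste] J. Steenbrink, {\it Limits of Hodge structures}, Invent. Math. 31 (1976).

[Sti] J. Stienstra, {\it Ordinary Calabi-Yau-3 crystals}, Fields Inst. Commun. 38 (2003).

[SV] A. Schwarz, V. Vologodsky, {\it Integrality theorems in the theory of topological strings}, arXiv:0807.1714.

[Tu] S. Tubach, {\it On the Nori and Hodge realisations of Voevodsky motives}, arXiv:2309.11999.

[Vo] V. Vologodsky, {\it On the N-integrality of instanton numbers}, arXiv:0707.4617.

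\end{document}
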